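\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\lk{{\rm lk}}\def\st{{\rm st}}\def\Sym{{\rm Sym}}
\def\tor{{\rm tor}}\def\TT{{\cal A}}\def\eps{\varepsilon}

\begin{document}

\title{\bf Dyer groups up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isomorphism problem for Dyer groups, a family which contains the Coxeter groups, the right-angled Artin groups, and all graph products of these.
\end{abstract}

\noindent
{\bf AMS Subject Classification:} Primary 20F55. Secondary 20F10, 20F36, 20E08.

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$. Give each vertex $v$ a label $f(v)\in\{2,3,\dots,\infty\}$ and each edge $\{u,v\}$ a label $m(u,v)\in\{2,3,\dots\}$. We call $\Gamma$ a {\it Dyer graph} if $m(u,v)\ge3$ occurs only when $f(u)=f(v)=2$. Its {\it Dyer group} $D=D(\Gamma)$ has generating set $V$ and relations
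$$
v^{f(v)}=1\ \text{ if } f(v)<\infty\,,\qquad
\underbrace{uvu\cdots}_{m(u,v)}=\underbrace{vuv\cdots}_{m(u,v)}\ \text{ if $\{u,v\}$ is an edge}\,.
$$
Thus non-adjacent vertices satisfy no relation. We write $S=\{v\in V;\ f(v)=2\}$ and $U=V\setminus S$. The set $S$ generates a Coxeter group $W=W(\Gamma)$, the {\it Coxeter part} of $\Gamma$. One obtains the Coxeter groups when $U=\emptyset$, the right-angled Artin groups when every vertex is labelled by $\infty$, and the graph products of cyclic groups when every edge is labelled by $2$.

These groups come from Dyer's work on reflection subgroups \cite{Dye}. Paris and Soergel \cite{PaSo} studied their word problem and their parabolic subgroups, and Soergel \cite{Soe} proved that they are CAT(0) and have finite index in Coxeter groups. Their isomorphism problem has been solved at the two ends of the family. At one end, Droms \cite{Dro} showed that a right-angled Artin group determines its graph. Similar statements for graph products of finite or of finitely generated abelian groups are due to Green \cite{Gre}, Radcliffe \cite{Rad}, and Gutierrez and Piggott \cite{GuPi}. At the other end, Fioravanti \cite{Fio} has recently proved M\"uhlherr's twist conjecture, building on work of Caprace and Przytycki \cite{CaPr}. Together with the reductions of Howlett and M\"uhlherr \cite{HoMu} and of Marquis and M\"uhlherr \cite{MaMu}, this solves the problem for Coxeter groups. To our knowledge the general case was open. We settle it here.

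\begin{thm}\label{T1}
There is an algorithm which, given two Dyer graphs $\Gamma$ and $\Omega$, decides whether $D(\Gamma)$ and $D(\Omega)$ are isomorphic.
\end{thm}

The algorithm comes from a classification. Say that $\Gamma$ is {\it primary} if each finite vertex label is a prime power. This is no restriction: a vertex whose label is a product of coprime prime powers can be replaced by pairwise commuting vertices of these orders, all with the same neighbours.

For $u\in U$, let $W_u$ be the subgroup of $W$ generated by the neighbours of $u$ in $S$. Let $\Lambda$ be the graph with a vertex $(u,wW_u)$, labelled by $f(u)$, for each $u\in U$ and each coset $wW_u$. Join $(u,wW_u)$ to $(v,wW_v)$ whenever $w\in W$ and $u,v$ are adjacent in $\Gamma$. The group $W$ acts on $\Lambda$, and we call $(W,\Lambda)$ the {\it frame} of $\Gamma$. An {\it isomorphism of frames} consists of a group isomorphism and an equivariant, label-preserving graph isomorphism. The group isomorphism need not preserve reflections.

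In Section 3 we define two ways of cutting a Dyer graph and gluing it back, called {\it twists} and {\it slides}. Starting from a given graph, they produce a finite, computable list of graphs.

\begin{thm}\label{T2}
Let $\Gamma$ and $\Omega$ be primary Dyer graphs. Then $D(\Gamma)\simeq D(\Omega)$ if and only if a sequence of twists and slides transforms $\Gamma$ into a graph whose frame is isomorphic to the frame of $\Omega$.
\end{thm}

\noindent
{\bf Remark.} Slides cannot be omitted. They involve generators of infinite order together with conjugate generators of order two, so they have no counterpart at either end of the family. We give in Section 6 two isomorphic Dyer groups whose Coxeter parts are not isomorphic.

\bigskip
The cyclic groups $\langle u\rangle$, $u\in U$, may be replaced by arbitrary non-trivial groups $G_u$. Let $P$ be the quotient of the free product of $W$ and the $G_u$ in which $G_u$ commutes with $s$ for each neighbour $s\in S$ of $u$, and with $G_v$ for each neighbour $v\in U$. Such a group is a {\it periagroup} in the sense of Genevois \cite{Gen}. Our method also gives the following.

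\begin{thm}\label{T3}
The isomorphism problem is solvable for periagroups over finite graphs in which each $G_u$ is either infinite cyclic or a finite group given by its multiplication table.
\end{thm}

The strategy is taken from Paris' classification of the spherical type Artin groups \cite{Par1}. There, the centralizer of a well chosen element is a parabolic subgroup times a cyclic group. This is used to show that an isomorphism matches the irreducible factors, up to an error which is central. In a Dyer group, the centralizer of $u\in U$ has the same form. We use it to match the generators in $U$ with generators of the other group, and we remove the central error by an automorphism. This suffices for generators of finite order (Section 4). For generators of infinite order the error need not be central. We show that, for a suitable choice of generators, it is confined to the normalizer of one parabolic subgroup, where it amounts to a slide (Section 5). Finally, we encode frames by Coxeter groups.

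Theorem \ref{T2} does not depend on \cite{Fio}. Theorems \ref{T1} and \ref{T3} use the solution for Coxeter groups as a black box, and so rest on the preprints \cite{Fio} and \cite{HoMu}.

\bigskip\noindent
{\bf Credits.} In \cite{Par1}, the use of centralizers is attributed to a suggestion of Farb. Twists go back to Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN}, and our slides are named after the slide moves on graphs of groups (see \cite{For}). The two cases of Section 5 parallel the abelian and free classes of vertices in a right-angled Artin group \cite{Lau}. The tree of groups in Lemma \ref{elliptic} is the visual decomposition of Mihalik and Tschantz \cite{MiTs}. Placing the normalizer of an edge group at a vertex of its own is borrowed from the trees of cylinders of Guirardel and Levitt \cite{GuLe}.

\section{Preliminaries}

We begin with the facts on Coxeter groups that we use. For $I\subset S$, let $W_I$ be the subgroup generated by $I$. If it is finite, then $I$ is {\it spherical} and $w_I$ is its longest element. The {\it components} of $I$ are its irreducible components.

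\begin{prop}[see \cite{AbBr}, \cite{Deo}]\label{cox}
(1) If $w$ has minimal length in $W_JwW_I$, then $W_J\cap wW_Iw^{-1}=W_{J\cap wIw^{-1}}$.

(2) Suppose that $w$ has minimal length in $wW_I$ and $wIw^{-1}\subset S$. Then $w=\nu_r\cdots\nu_1$, with lengths adding, where the factors are as follows. Put $I_0=I$ and $I_j=\nu_jI_{j-1}\nu_j^{-1}\subset S$. For each $j$ there is $t\in S\setminus I_{j-1}$ such that the component $J$ of $I_{j-1}\cup\{t\}$ containing $t$ is spherical and $\nu_j=w_Jw_{J\setminus\{t\}}$.

(3) An element of $W_I$ which normalizes the set $I$ is a product of longest elements of spherical components of $I$. In particular, the center of $W_I$ is finite.

(4) Every finite subgroup of $W$ is conjugate into $W_I$ for some spherical $I$.
\end{prop}

\begin{thm}[Fioravanti \cite{Fio}, with \cite{HoMu}, \cite{MaMu}]\label{fio}
There is an algorithm which decides whether two finite Coxeter matrices define isomorphic groups.
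\end{thm}

Now let $P$ be a periagroup over $\Gamma$. For $X\subset V$, we denote by $\Gamma_X$ the induced subgraph, and by $P_X$ the subgroup generated by $X\cap S$ and the $G_u$, $u\in X\cap U$. For Dyer groups we write $D_X$. Killing generators defines retractions
$$
\pi:P\to W\,,\qquad \eps_u:P\to G_u\,,\qquad r_u:P\to P_{V\setminus\{u\}}\qquad(u\in U)\,.
$$
They show that $P_X\subset P_Y$ implies $X\subset Y$.

\begin{lemma}\label{semi}
Let $A$ be the graph product over $\Lambda$ which has a copy of $G_u$ at each vertex $(u,wW_u)$. Then $P\simeq A\rtimes W$, where $W$ permutes the copies. Moreover, $P_X$ is the periagroup over $\Gamma_X$.
\end{lemma}

\begin{proof}
Send $G_u$ to its copy at $(u,W_u)$, and send the copy at $(u,wW_u)$ to $wG_uw^{-1}$. With the identity of $W$, these maps respect the relations and are mutually inverse.

Put $I=X\cap S$. By the deletion condition, an element of $W_uW_v$ has a reduced expression made of generators of $W_u$ followed by generators of $W_v$. Hence $W_I\cap W_uW_v=(W_I\cap W_u)(W_I\cap W_v)$. Also, $W_I\cap W_u$ is generated by the neighbours of $u$ in $I$. So the graph of the frame of $\Gamma_X$ is an induced subgraph of $\Lambda$, and the corresponding semidirect product embeds in $A\rtimes W$.
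\end{proof}

The orbits of vertices of $\Lambda$ are indexed by $U$. So an isomorphism of frames induces a label-preserving bijection $\chi:U\to U'$, where primes refer to the second graph.

\begin{corollary}\label{frameiso}
If an isomorphism of frames induces $\chi$, and $G_u\simeq G'_{\chi(u)}$ for all $u\in U$, then the two periagroups are isomorphic. \qed
\end{corollary}

For $u\in U$, let $\lk(u)$ be the set of neighbours of $u$, and let $\st(u)=\lk(u)\cup\{u\}$. Put $L_u=P_{\lk(u)}$ and $N_u=P_{\st(u)}=G_u\times L_u$. Then
$$
P=P_{V\setminus\{u\}}*_{L_u}N_u\,.
$$
Let $\TT_u$ be the Bass--Serre tree of this amalgam \cite{Ser}, and let $o_u$ be the vertex given by the factor $N_u$. An element or a subgroup is {\it elliptic} in a tree if it fixes a vertex.

\begin{lemma}\label{tree}
(1) Let $x$ be elliptic in $\TT_u$, with $\eps_u(x)$ non-trivial. Then $x$ fixes exactly one vertex, which is in the orbit of $o_u$. So the centralizer of $x$ lies in a conjugate of $N_u$, and in $N_u$ itself if $x\in N_u$. The normalizer in $P$ of a non-trivial normal subgroup of $G_u$ is $N_u$.

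(2) If $gG_ug^{-1}\subset P_Y$, then $u\in Y$ and $g\in P_YL_u$.

(3) Every finite subgroup of $P$ is conjugate into a finite subgroup of the form $P_X=W_{X\cap S}\times\prod_{v\in X\cap U}G_v$.
\end{lemma}

\begin{proof}
(1) The conjugates of $P_{V\setminus\{u\}}$ lie in the kernel of $\eps_u$. So $x$ fixes no vertex of this type, and hence no edge. The other assertions follow.

(2) Applying $\eps_u$ gives $u\in Y$. The translates of the base edge by $P_Y$ form a subtree $\TT_{u,Y}$. The group $gG_ug^{-1}$ preserves this subtree, which therefore contains its unique fixed vertex $go_u$. Thus $g\in P_YN_u=P_YL_u$.

(3) Take $X$ minimal such that the subgroup is conjugate into $P_X$. For $v\in X\cap U$, the splitting of $P_X$ at $v$ shows that $X\subset\st(v)$. So $P_X$ is the stated direct product. Its factors are finite by minimality and Proposition \ref{cox}(4), provided that each $G_v$ is finite or infinite cyclic. We use (3) only under this assumption.
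\end{proof}

From now on each $G_u$ is finite or infinite cyclic. In a Dyer group, Lemma \ref{tree} shows that the centralizer of $u\in U$ is $N_u=\langle u\rangle\times L_u$.

\begin{lemma}\label{conj}
Suppose that $gD_Xg^{-1}\subset D_Y$. Then there are $y\in D_Y$ and $w\in W$ such that $wXw^{-1}\subset Y$ and $gxg^{-1}=ywxw^{-1}y^{-1}$ for all $x\in X$.
\end{lemma}

\begin{proof}
We use induction on $|U\setminus X|$. We are free to multiply $g$ on the left by elements of $D_Y$.

Let $u\in U\setminus X$, and suppose first that $u\in Y$. The group $gD_Xg^{-1}$ fixes the vertex $gD_{V\setminus\{u\}}$ of $\TT_u$, hence also the nearest vertex of $\TT_{u,Y}$. This nearest vertex is not in $D_Yo_u$, because $\TT_{u,Y}$ contains all the neighbours of $o_u$. So we may assume that
$$
gD_Xg^{-1}\subset D_Y\cap D_{V\setminus\{u\}}=D_{Y\setminus\{u\}}\,.
$$
This inclusion is automatic if $u\notin Y$. In both cases $r_u(g)$ and $g$ conjugate $X$ in the same way, and we conclude by induction in $D_{V\setminus\{u\}}$.

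Suppose now that $U\subset X$. By Lemma \ref{tree}(2), every element $h$ of $D_Yg$ lies in $D_YL_u$ for all $u\in U$, and so $r_u(h)\in D_Yg$. Applying the $r_u$ in turn gives $\pi(g)\in D_Yg$. Let $w$ be the shortest element of $W_{Y\cap S}\pi(g)$. From $w\in D_YL_u$ we get $w\in W_{Y\cap S}W_u$, and then $w\in W_u$ by minimality. So $w$ commutes with every $u\in U$. Finally, $wW_{X\cap S}w^{-1}\subset W_{Y\cap S}$, and Proposition \ref{cox}(1) gives $w(X\cap S)w^{-1}\subset Y$.
\end{proof}

\begin{corollary}\label{proper}
The group $D_X$ is not conjugate to a proper subgroup of itself. If $gD_Xg^{-1}=D_Y$, then some element of $D_Yg$ conjugates $X$ onto $Y$, and so does some element of $W$. \qed
\end{corollary}

A map $X\to V$ of the form $x\mapsto gxg^{-1}$, with $g\in D$, will be called a {\it transport} in $D$.

\begin{lemma}\label{transport}
Transports fix the vertices in $U$. The set of transports can be computed from $\Gamma$, and does not depend on the labels of the vertices in $U$.
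\end{lemma}

\begin{proof}
Let $J\subset S$ be irreducible and spherical, and suppose that every vertex of $X\setminus J$ commutes with $J$. Then conjugation by $w_J$ is a transport $X\to V$. It suffices to show that every transport is a composite of such maps.

Suppose that $gXg^{-1}\subset V$. For $u\in X\cap U$, applying $\eps_u$ gives $gug^{-1}=u$. So $g\in N_u$ and $w=\pi(g)\in W_u$. It follows that $w$ induces the same transport as $g$. Put $I=X\cap S$, and write $w=w'w''$ with $w''\in W_I$ and $w'$ shortest in $wW_I$. By Proposition \ref{cox}(1), $w'Iw'^{-1}=wIw^{-1}$, so $w''$ normalizes $I$. Parts (2) and (3) of that proposition express $w$ as a product of elements $w_J$ which act as required on the successive images of $I$. The element $w_Jw_{J\setminus\{t\}}$ involves every letter of $J$, and lengths add. So each of these sets $J$ consists of letters of $w$, and therefore commutes with $X\cap U$.
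\end{proof}

\begin{lemma}\label{normal}
Let $H=H_1*_L\cdots*_LH_k$, where $L$ is not conjugate in $H$ to a proper subgroup of itself. Let $N$ be the normalizer of $L$ in $H$. Then $N=(N\cap H_1)*_L\cdots*_L(N\cap H_k)$. If $L\subset gH_ig^{-1}$, then $g\in NH_i$.
\end{lemma}

\begin{proof}
View $H$ as a star of groups with $L$ at the center, and let $c$ be the central vertex in the Bass--Serre tree. By hypothesis, $L$ fixes $hc$ only if $h\in N$. A geodesic issuing from $c$ passes through vertices $h_1c,\ h_1h_2c,\dots$, with each $h_j$ in a factor. If $L$ fixes this geodesic, then all the $h_j$ lie in $N$. Apply this to the geodesics ending at $gc$, for $g\in N$, and at $gH_i$.
\end{proof}

\section{Moves}

A {\it Dyer generating set} of a group is the image of $V$ under an isomorphism from some $D(\Gamma)$ to this group. We call $\Gamma$ its graph. Gluing two Dyer graphs along an isomorphism of induced labelled subgraphs corresponds to amalgamating their groups. A transport is such an isomorphism onto its image.

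\bigskip\noindent
{\bf Twists.} Let $V=A\cup B$ and $Z=A\cap B$, with no edge between $A\setminus Z$ and $B\setminus Z$. Let $\iota:Z\to A$ be a transport in $D_A$. The graph obtained by gluing $\Gamma_B$ to $\Gamma_A$ along $\iota$ is a {\it twist} of $\Gamma$.

\bigskip\noindent
{\bf Slides.} Suppose that
\begin{equation}\label{part}
V=X\sqcup Y\sqcup V_1\sqcup\dots\sqcup V_k\,,\qquad Y=\{u_1,\dots,u_n\}\,,
\end{equation}
where $f(u_j)=\infty$ and $\lk(u_j)=X$ for all $j$, and no edge joins two different sets $V_i$. Put $L=D_X$ and $H_i=D_{X\cup V_i}$. Let $M_i$ be the group of permutations of $X$ which are transports in $H_i$.

A {\it state} is a tuple $(\sigma_1,\dots,\sigma_k;\tau_1,\dots,\tau_n)$ of permutations of $X$. Its {\it factors} are the $k+n$ groups $\sigma_iM_i\sigma_i^{-1}$ and $\langle\tau_j\rangle$. A state is {\it reachable} if it is obtained from $(1,\dots,1;1,\dots,1)$ by operations of the following kinds.

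\smallskip
$\bullet$ Replace $\sigma_i$ by $\gamma\sigma_i$, where $\gamma$ lies in one of the factors.

\smallskip
$\bullet$ Replace $\tau_j$ by $\gamma\tau_j$, where $\gamma$ lies in one of the $k+n-1$ other factors.

\smallskip
$\bullet$ Replace $\tau_j$ by $\tau_j^{-1}$.

\smallskip\noindent
These operations do not change the group generated by the factors.

Let $(\sigma_1,\dots,\sigma_k;1,\dots,1)$ be reachable. Replace each edge $\{v,x\}$, with $v\in V_i$ and $x\in X$, by an edge $\{v,\sigma_i(x)\}$ with the same label. The resulting graph is a {\it slide} of $\Gamma$.

Let $[\Gamma]$ be the set of graphs, up to isomorphism, obtained from $\Gamma$ by sequences of twists and slides.

\begin{prop}\label{moves}
The set $[\Gamma]$ is finite and computable, and all its members define groups isomorphic to $D(\Gamma)$.
\end{prop}

\begin{proof}
The moves keep the number of vertices and introduce no new label. By Lemma \ref{transport}, and since there are finitely many states, we can list all the moves that apply to a given graph. This proves the first assertion.

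If the transport of a twist is induced by $g\in D_A$, then $D=D_A*_{gD_Zg^{-1}}gD_Bg^{-1}$. So $A\cup gBg^{-1}$ is a Dyer generating set of $D$ with the twisted graph.

For slides, we claim that every reachable state is induced by elements $h_1,\dots,h_k,t_1,\dots,t_n$ of $D$ which normalize the set $X$ and satisfy
$$
D=h_1H_1h_1^{-1}*_L\cdots*_Lh_kH_kh_k^{-1}*_L(L\rtimes\langle t_1\rangle)*_L\cdots*_L(L\rtimes\langle t_n\rangle)\,,
$$
with each $t_j$ of infinite order. For the initial state take $h_i=1$ and $t_j=u_j$. The permutation $\gamma$ of an operation is induced by an element $g$ of the corresponding factor of this amalgam. Conjugating one factor by $g$ gives a decomposition of the same form. So does replacing the stable letter $t_j$ by $t_j^{-1}$, or by $gt_j$ when $g$ lies in another factor. This proves the claim.

If all the $\tau_j$ are trivial, then the $t_j$ centralize $L$. The union of $X$, of $\{t_1,\dots,t_n\}$ and of the $h_iV_ih_i^{-1}$ is then a Dyer generating set whose graph is the slide.
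\end{proof}

\section{Finite vertex groups}

We compare periagroups over $\Gamma$ and $\Omega$. When they are isomorphic we identify them, and we mark with a prime the objects attached to $\Omega$.

\begin{lemma}\label{getframe}
Let $\chi:U\to U'$ be a label-preserving bijection such that $G_u$ is conjugate to $G'_{\chi(u)}$ for all $u$. Then $\chi$ is induced by an isomorphism of frames.
\end{lemma}

\begin{proof}
The maps $\pi$ and $\pi'$ have the same kernel, so $\pi'=\alpha\circ\pi$ for an isomorphism $\alpha:W\to W'$. Write $u'=\chi(u)$, $G_u=g_uG'_{u'}g_u^{-1}$ and $w_u=\pi'(g_u)$. Taking normalizers gives $N_u=g_uN'_{u'}g_u^{-1}$, and so $\alpha(W_u)=w_uW'_{u'}w_u^{-1}$. Hence
$$
\beta(u,wW_u)=(u',\alpha(w)w_uW'_{u'})
$$
defines an equivariant bijection between the vertex sets of $\Lambda$ and $\Lambda'$.

If $u,v\in U$ are adjacent, then $g_vG'_{v'}g_v^{-1}\subset g_uN'_{u'}g_u^{-1}$. By Lemma \ref{tree}(2), $u'$ and $v'$ are adjacent and $g_u^{-1}g_v\in N'_{u'}L'_{v'}$. So the cosets $w_uW'_{u'}$ and $w_vW'_{v'}$ meet, and $\beta$ sends edges to edges. Exchanging the two graphs and using the conjugators $g_u^{-1}$ proves the same for $\beta^{-1}$.
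\end{proof}

The next lemma removes the central error mentioned in the introduction.

\begin{lemma}\label{exchange}
Let $Q=G_u$, and let $Q'$ be a conjugate of $G'_{u'}$ with the same normalizer as $Q$. Suppose that $\eps_u:Q'\to G_u$ and $\eps'_{u'}:Q\to G'_{u'}$ are isomorphisms. Then an automorphism of $P$ sends $Q$ onto $Q'$ and is the identity on $P_{V\setminus\{u\}}$.
\end{lemma}

\begin{proof}
The common normalizer is $Q\times L_u=Q'\times L'$, where $L'$ is a conjugate of $L'_{u'}$. The projection to $Q'$ maps $Q$ onto $Q'$, so it maps $L_u$ into the center of $Q'$. Thus $Q'$ commutes with $L_u$. It follows that $Q'=\{x\zeta(x);\ x\in Q\}$ for a homomorphism $\zeta$ from $Q$ to the center of $L_u$. The map $x\mapsto x\zeta(x)$ on $Q$ and the identity on $P_{V\setminus\{u\}}$ define an endomorphism of $P$. Its inverse is given by $x\mapsto x\zeta(x)^{-1}$.
\end{proof}

For Dyer groups, we regard $\eps_u$ as a map to $\Z/f(u)\Z$ or to $\Z$.

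\begin{lemma}\label{match}
Let $V$ and $V'$ be Dyer generating sets of $D$ with primary graphs, and let $u\in U$. There is $u'\in U'$ of the same order as $u$ such that $\eps'_{u'}(u)$ and $\eps_u(u')$ are both invertible if this order is finite, and both non-zero if it is infinite.
\end{lemma}

\begin{proof}
The abelianization of $D$ is the direct sum of the groups $\langle u'\rangle$, $u'\in U'$, and of an elementary abelian $2$-group. So the identity of $\langle u\rangle$ is the sum of the composites $\langle u\rangle\to\langle u'\rangle\to\langle u\rangle$ and of maps which factor through $\Z/2\Z$.

If $f(u)=\infty$, then some term is non-zero, and it comes from a vertex $u'$ of infinite order. Otherwise $\Z/f(u)\Z$ is a local ring, so some term is invertible. Then $\langle u\rangle$ is a direct factor of the cyclic group through which this term passes. That group is indecomposable and $f(u)\ne2$, so it is some $\langle u'\rangle$, and both maps are isomorphisms.
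\end{proof}

\begin{prop}\label{finite}
Let $\Gamma$ and $\Omega$ be primary, and suppose that no vertex of $\Gamma$ is labelled by $\infty$. If $D(\Gamma)\simeq D(\Omega)$, then the frames of $\Gamma$ and $\Omega$ are isomorphic.
\end{prop}

\begin{proof}
The abelianization is finite, so no vertex of $\Omega$ is labelled by $\infty$. Let $u\in U$, and choose $u'$ by Lemma \ref{match}. Applying Lemma \ref{tree}(1) to $u$ and to $u'$ gives
$$
N_u\subset gN'_{u'}g^{-1}\subset hN_uh^{-1}
$$
for some $g,h$. These inclusions are equalities by Corollary \ref{proper}. By Lemma \ref{exchange}, we may replace $V$ by its image under an automorphism so that $\langle u\rangle$ becomes conjugate to $\langle u'\rangle$, while the other generators do not change.

Do this for each $u\in U$ in turn, and put $\chi(u)=u'$. The subgroups $\langle u\rangle$ are pairwise non-conjugate, so $\chi$ is injective. By symmetry $|U|=|U'|$, and Lemma \ref{getframe} applies.
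\end{proof}

\begin{prop}\label{decide}
There is an algorithm which decides whether two Dyer graphs have isomorphic frames.
\end{prop}

\begin{proof}
We treat each label-preserving bijection $\chi:U\to U'$ separately. Choose distinct odd primes $p_u$, $u\in U$, larger than the orders of the finite subgroups of $W$ and $W'$. Take both $G_u$ and $G'_{\chi(u)}$ to be dihedral of order $2p_u$. The resulting periagroups $P$ and $P'$ are Coxeter groups with explicit matrices. By Theorem \ref{fio}, it suffices to show that $P\simeq P'$ if and only if $\chi$ is induced by an isomorphism of frames.

One direction is Corollary \ref{frameiso}. For the other, identify $P$ with $P'$, and let $R$ be the subgroup of order $p_u$ of $Q=G_u$. By Lemma \ref{tree}(3), $R$ lies in a conjugate $Q'$ of $G'_{\chi(u)}$. By Lemma \ref{tree}(1), the groups $Q$, $R$ and $Q'$ have the same normalizer. The subgroup $\eps_u(Q')$ of $Q$ contains $R$ and an element which inverts $R$. So $\eps_u:Q'\to Q$ is an isomorphism, and the same holds with the two sides exchanged. We apply Lemma \ref{exchange} to each $u$ in turn, and conclude by Lemma \ref{getframe}.
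\end{proof}

\section{Generators of infinite order}

In this section, $V$ and $V'$ are Dyer generating sets of a group $D$, with primary graphs $\Gamma$ and $\Omega$. Let $U_\infty$ and $U'_\infty$ be their sets of elements of infinite order, and assume that $U_\infty\ne\emptyset$. We shall prove the following.

\begin{prop}\label{infinite}
There is a Dyer generating set of $D$ whose graph belongs to $[\Gamma]$ and which contains a conjugate of an element of $U'_\infty$.
\end{prop}

For $u\in U_\infty$, the group $D$ is an HNN extension of $D_{V\setminus\{u\}}$ whose stable letter $u$ centralizes $L_u$. Let $T_u$ be its Bass--Serre tree. An element $x$ with $\eps_u(x)\ne0$ is hyperbolic in $T_u$. The centralizer of a hyperbolic element acts on its axis by translations. The kernel of this action has infinite cyclic quotient, and fixes every edge of the axis.

Call two distinct elements of $U_\infty$ {\it twins} if they have the same star.

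\begin{lemma}\label{twins}
If $U_\infty$ or $U'_\infty$ contains twins, then an automorphism of $D$ sends an element of $U_\infty$ to an element of $U'_\infty$.
\end{lemma}

\begin{proof}
We first describe the center $Z$ of $N_u$, for any $u\in U_\infty$. Put $Y_u=\{v\in U_\infty;\ \st(v)=\st(u)\}$. Let $Z_0$ be the subgroup generated by the elements of $Z$ which have finite order, or whose centralizer in $D$ is larger than $N_u$. It depends only on the subgroup $N_u$ of $D$. We claim that
\begin{equation}\label{center}
Z=\langle Y_u\rangle\times Z_0\qquad\text{and}\qquad Z_0\subset D_{V\setminus Y_u}\,.
\end{equation}
Let $B=\{v\in U;\ \st(v)\supset\st(u)\}$. Then $N_u=D_B\times D_{\st(u)\setminus B}$, and $D_B$ is abelian. Let $x$ be central in the second factor, and let $v\in(U\cap\st(u))\setminus B$. Then $x\in N_v$. The centralizer of $x$ contains $N_u$, which is not contained in $N_v$, so $x\in L_v$ by Lemma \ref{tree}(1). Hence $x=\pi(x)$ is central in $W_u$, and has finite order. The elements of $B\setminus Y_u$ lie in $Z_0$, so $Y_u$ and $Z_0$ generate $Z$. Finally, for $v\in Y_u$, Lemma \ref{tree}(1) shows that $\eps_v$ vanishes on $Z_0$, that is, $Z_0\subset L_v$. This proves (\ref{center}).

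By symmetry we may choose $u$ with $|Y_u|\ge2$. Take $u'$ as in Lemma \ref{match}. Let $K$ be the kernel of the action of $N_u$ on the axis of $u$ in $T'_{u'}$. After conjugating $V'$, we have $K\subset L'_{u'}$. Since $N_u/K\simeq\Z$, there is a non-trivial element in $K\cap\langle Y_u\rangle$. Its centralizer is $N_u$ and contains $u'$.

Now $\eps'_{u'}$ kills $K$ and sends $u'$ to $1$, so $N_u=K\times\langle u'\rangle$. Thus $u'$ is central in $N_u$. As $\eps_u(u')\ne0$, Lemma \ref{tree}(1) gives $N'_{u'}=N_u$.

Apply (\ref{center}) to both generating sets. We find that $u'$ is primitive in the free abelian group $Z/Z_0$. So $u'=yz$, with $y$ primitive in $\langle Y_u\rangle$ and $z\in Z_0$. There is an automorphism of $D$ which sends $u$ to $uz$ and fixes the other generators. Every automorphism of $\langle Y_u\rangle$ extends to $D$ by the identity on $V\setminus Y_u$. A composite of two such automorphisms sends $u$ to $u'$.
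\end{proof}

Lemma \ref{twins} proves Proposition \ref{infinite} when there are twins. For the rest of the section, we assume that neither $U_\infty$ nor $U'_\infty$ contains twins.

\begin{lemma}\label{source}
There are non-empty subsets $Y\subset U_\infty$ and $Y'\subset U'_\infty$ such that:

(1) every element of $V\setminus Y$ is elliptic in $T'_{u'}$ for all $u'\in Y'$;

(2) $|Y|=|Y'|$;

(3) the subgroups $L_u$, $u\in Y$, and $L'_{u'}$, $u'\in Y'$, are all conjugate.
\end{lemma}

\begin{proof}
Form a directed graph on the disjoint union of $U_\infty$ and $U'_\infty$. Draw an arrow $u\to u'$ if $u$ is hyperbolic in $T'_{u'}$, and an arrow $u'\to u$ if $u'$ is hyperbolic in $T_u$. Choose a strongly connected component $Y\sqcup Y'$ which receives no arrow from outside. By Lemma \ref{match}, every vertex is on a cycle of length two, so $Y$ and $Y'$ are non-empty.

Part (1) holds by construction, since elements of finite order are elliptic. Hence the epimorphism $(\eps'_{u'})_{u'\in Y'}:D\to\Z^{Y'}$ kills $V\setminus Y$. This gives $|Y|\ge|Y'|$, and (2) follows by symmetry.

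For a subgroup $E$ of $D$, let $\overline E$ be the span of its image in $H_1(D;\Q)$, and let $\tor(E)$ be the subgroup generated by its elements of finite order. Consider an arrow $u\to u'$ of the component. Let $K$ be the kernel of the action of $N_u$ on the axis of $u$. Let $E$ be the stabilizer of an edge of this axis, a conjugate of $L'_{u'}$. Then
$$
K\subset E\,,\qquad \tor(L_u)\subset\tor(E)\,,\qquad \overline{N_u}=\overline K+\Q u\,.
$$
Since $\dim\overline{N_u}=\dim\overline{L_u}+1$, we get $\dim\overline{L_u}\le\dim\overline K\le\dim\overline{L'_{u'}}$. The same statements hold for the arrows from $Y'$ to $Y$.

Follow a directed cycle through our arrow. All the dimension inequalities must be equalities, so
\begin{equation}\label{span}
\overline{N_u}=\overline E+\Q u\,.
\end{equation}
We also obtain $\tor(L_u)\subset\tor(E)\subset g\,\tor(L_u)g^{-1}$ for some $g$. Let $\rho$ be the retraction of $D$ which kills $U_\infty$. It maps $\tor(L_u)$ onto $D_{\lk(u)\setminus U_\infty}$. So Corollary \ref{proper} gives
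\begin{equation}\label{torsion}
\rho(\tor(E))=D_{\lk(u)\setminus U_\infty}\,.
\end{equation}

Suppose that some $v\in\lk(u)$ is not in $K$. Then $v$ is hyperbolic with the same axis as $u$. In particular there is an arrow $v\to u'$, and $v\in Y$. So (\ref{span}) and (\ref{torsion}) hold for $v$, with the same $E$. Since $v\in N_u$ and $u\in N_v$, the first gives $\overline{N_u}=\overline{N_v}$, that is, $\st(u)\cap U_\infty=\st(v)\cap U_\infty$. The second gives $\st(u)\setminus U_\infty=\st(v)\setminus U_\infty$. Thus $u$ and $v$ are twins, a contradiction.

Therefore $L_u\subset E$. The same argument applies to every arrow of the component. Following cycles once more, we deduce (3) from Corollary \ref{proper}.
\end{proof}

Fix such sets $Y=\{u_1,\dots,u_n\}$ and $Y'=\{u'_1,\dots,u'_n\}$. By (3), $\eps_v$ vanishes on $L_u$ for $u,v\in Y$, so no two vertices of $Y$ are adjacent. Put $X=\lk(u_1)$ and $L=D_X$. By Corollary \ref{proper}, each set $\lk(u_j)$ is conjugate to $X$ by an element of $W$. A twist with $A=V\setminus\{u_j\}$ and $B=\st(u_j)$ then replaces $u_j$ by a conjugate whose link is $X$. So we may assume that $\lk(u_j)=X$ for all $j$.

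We do the same for $V'$, and then conjugate $V'$ so that $L'_{u'_j}=L$ for all $j$. This only replaces the elements of $V'$ by conjugates, and does not change which elements are elliptic in the trees $T'_{u'_j}$. It therefore affects neither Lemma \ref{source} nor the statement to be proved. We now have
\begin{equation}\label{second}
D=H'*_L(L\times F')\,,
\end{equation}
where $H'=D'_{V'\setminus Y'}$ and $F'$ is free on $Y'$.

Let $T'$ be the Bass--Serre tree of $D$ viewed as a multiple HNN extension of $H'$ with stable letters $Y'$. Its edge stabilizers are the conjugates of $L$. Collapsing all orbits of edges but one gives the trees $T'_{u'_j}$, and a hyperbolic element stays hyperbolic in one of them. So the elements of $V\setminus Y$ are elliptic in $T'$.

Consider the Dyer generating sets of $D$ which have their graph in $[\Gamma]$ and admit a partition (\ref{part}) with our $X$ and $Y$, where the $V_i$ are non-empty and consist of elements elliptic in $T'$. The set $V$ is one of them, with $k\le1$. We replace $V$ and its partition by a choice for which $k$ is maximal. Let $N$ be the normalizer of $L$ in $D$. Put $H_i=D_{X\cup V_i}$ and $A_i=N\cap H_i$.

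\begin{lemma}\label{elliptic}
Each $A_i$ is elliptic in $T'$.
\end{lemma}

\begin{proof}
Put $C=X\cup V_i$. An edge of $\Gamma_C$ either generates a finite group or consists of two commuting elliptic elements. So the subgroups generated by the vertices of $\Gamma_C$, by its edges, and by $X$ are all elliptic. Let $T_0$ be a minimal finite subtree of $T'$ which meets the fixed tree of each of them.

For a vertex or an edge $c$ of $T_0$, let $C_c$ be the set of elements of $C$ which fix $c$. Each element of $C$ fixes a non-empty subtree of $T_0$, and each edge of $\Gamma_C$ lies in some $C_c$. Comparing presentations, we see that $H_i$ is the fundamental group of the tree of groups $(D_{C_c})_{c}$. Let $\widehat T$ be its Bass--Serre tree. We have $L\subset D_{C_c}$ for some vertex $c$. If $L$ fixes no edge of $\widehat T$, then its fixed vertex is unique. In that case $A_i\subset D_{C_c}$, and we are done.

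Otherwise, there is an edge $e$ of $T_0$ such that $L$ is conjugate in $H_i$ into $D_Z$, where $Z=C_e$. The group $D_Z$ fixes $e$, so it lies in a conjugate of $L$. By Corollary \ref{proper}, $D_Z$ is conjugate to $L$ in $H_i$, and $|Z|=|X|$.

Split $C\setminus Z=C^+\sqcup C^-$ according to the side of $e$ which contains the fixed tree. No edge of $\Gamma$ joins $C^+$ to $C^-$. Both sets are non-empty. Indeed, each side contains a leaf of $T_0$, and, by minimality, some generator fixes this leaf but not the edge of $T_0$ next to it. Since $L$ is elliptic, we may assume that $X\subset Z\cup C^+$.

In the tree of the amalgam $H_i=D_{Z\cup C^+}*_{D_Z}D_{Z\cup C^-}$, the group $L$ fixes the first base vertex and some edge. So it fixes an edge at this vertex. By Corollary \ref{proper}, there is $g\in D_{Z\cup C^+}$ with $gZg^{-1}=X$. Perform the twist given by $g$, with $A=V\setminus C^-$ and $B=Z\cup C^-$. It replaces $V_i$ by the two sets $V_i\setminus C^-$ and $gC^-g^{-1}$. They have $|C^+|$ and $|C^-|$ elements, all elliptic, and no edge joins them. This contradicts the maximality of $k$.
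\end{proof}

\begin{proof}[Proof of Proposition \ref{infinite}]
Let $F$ be the free group on $Y$. We have $D=H_1*_L\cdots*_LH_k*_L(L\times F)$. Apply Lemma \ref{normal} to this decomposition and to (\ref{second}). With $B_i=A_i/L$ and $B'=(N\cap H')/L$, we get
$$
N/L=B_1*\cdots*B_k*F=B'*F'\,.
$$
By Lemma \ref{elliptic}, $A_i$ lies in a conjugate of $H'$. Since $L\subset A_i$, Lemma \ref{normal} shows that $B_i$ is conjugate in $N/L$ into $B'$.

We apply the Kurosh subgroup theorem to $B'$ and the first free product. The free factor $B'$ is malnormal. So, for each non-trivial $B_i$, exactly one double coset contributes a non-trivial factor, and this factor is a whole conjugate of $B_i$. Thus there are $h_i\in N$ and a free group $F_0$ such that
$$
B'=h_1B_1h_1^{-1}*\cdots*h_kB_kh_k^{-1}*F_0\,.
$$
Killing the $B_i$ in $N/L$ gives $F\simeq F_0*F'$. Both $F$ and $F'$ have rank $n$, so $F_0$ is trivial, and
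\begin{equation}\label{free}
N/L=h_1B_1h_1^{-1}*\cdots*h_kB_kh_k^{-1}*F'\,.
\end{equation}
By Corollary \ref{proper}, we can choose each $h_i$ in its coset modulo $L$ so that it normalizes the set $X$. Let $\sigma_i$ be the permutation it induces.

The group $D$ is obtained from $N$ by amalgamating each $H_i$ along $A_i$. Since $h_i\in N$, it is also obtained from $N$ by amalgamating each $h_iH_ih_i^{-1}$ along $h_iA_ih_i^{-1}$. By (\ref{free}), $N$ is the amalgam over $L$ of the groups $h_iA_ih_i^{-1}$ and $L\times F'$. Therefore
$$
D=h_1H_1h_1^{-1}*_L\cdots*_Lh_kH_kh_k^{-1}*_L(L\times F')\,.
$$
So $X\cup Y'\cup\bigcup_ih_iV_ih_i^{-1}$ is a Dyer generating set of $D$ which contains $Y'$. Its graph is obtained from that of $V$ by regluing each $V_i$ through $\sigma_i$. If $k=0$ we are done. Otherwise, it remains to prove that the state $(\sigma_1,\dots,\sigma_k;1,\dots,1)$ is reachable.

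Let $\Sigma$ and $M_0$ be the groups of permutations of $X$ which are transports in $D$ and in $L$, respectively. Then $M_0$ is normal in $\Sigma$ and lies in each $M_i$. Corollary \ref{proper} gives an epimorphism $N/L\to\Sigma/M_0$, which maps $B_i$ onto $M_i/M_0$ and kills $F$ and $F'$. In particular the $M_i$ generate $\Sigma$. This epimorphism factors through
$$
\Phi=(M_1/M_0)*\cdots*(M_k/M_0)*\langle u_1\rangle*\cdots*\langle u_n\rangle\,.
$$
By (\ref{free}), there is an automorphism of $N/L$ which is conjugation by $h_i$ on $B_i$ and sends $u_j$ to $u'_j$. It preserves the kernel of $N/L\to\Phi$, which is normally generated by subgroups of the $B_i$. So it induces an automorphism $\theta$ of $\Phi$.

The factors of $\Phi$ are finite or infinite cyclic. By the theorem of Fouxe-Rabinovitch \cite{FoRa} (see also \cite{Gil}), the automorphism group of $\Phi$ is generated by automorphisms of two kinds. Those of the first kind map each factor onto a factor. Those of the second kind conjugate one factor, or multiply one $u_j$, by an element of another factor, and fix the remaining factors. The first kind normalizes the set of those of the second kind. So $\theta=\omega_1\cdots\omega_r\kappa$, with $\kappa$ of the first kind and the $\omega_l$ of the second.

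The images of the factors under $\omega_1\cdots\omega_l$ are obtained from their images under $\omega_1\cdots\omega_{l-1}$ by one conjugation or multiplication, by an element of another such image. Modulo $M_0$, each of these steps is reproduced by our operations on states; a right multiplication is a left multiplication between two inversions. We thus reach a state $(\sigma'_1,\dots,\sigma'_k;\tau_1,\dots,\tau_n)$.

Since $\theta$ and the $\omega_l$ preserve the conjugacy class of each finite factor, $\kappa$ preserves each finite factor. It permutes the $u_j$ up to inversion. A non-trivial free factor is its own normalizer, so $\sigma'_i\in\sigma_iM_i$ whenever $M_i\ne M_0$. Also $\tau_j\in M_0$ for all $j$, because the $u'_j$ centralize $X$.

For each $i$ with $M_i\ne M_0$, one operation using the $i$-th factor turns $\sigma'_i$ into $\sigma_i$. The first factor contains $M_0$, so we can also turn each $\tau_j$ into $1$. Finally, suppose that $M_i=M_0$. Then the $i$-th factor is $M_0$ whatever the $i$-th entry may be. Since the factors generate $\Sigma$, this entry can be moved to any element of $\Sigma$, and in particular to $\sigma_i$.
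\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
The condition is sufficient by Proposition \ref{moves} and Corollary \ref{frameiso}. We prove that it is necessary by induction on the number of vertices of $\Gamma$ labelled by $\infty$. If there is none, we apply Proposition \ref{finite}.

Otherwise, identify both groups with $D$. By Proposition \ref{infinite}, after replacing $\Gamma$ by a member of $[\Gamma]$, we may assume that some $u\in U_\infty$ is conjugate to some $u'\in U'_\infty$. Choose an odd prime $p$ which labels no vertex of $\Gamma$ or $\Omega$. Let $\Gamma^*$ and $\Omega^*$ be obtained by changing the labels of $u$ and $u'$ to $p$. Both $D(\Gamma^*)$ and $D(\Omega^*)$ are isomorphic to the quotient of $D$ by the normal closure of $u^p$. By induction, a sequence of moves transforms $\Gamma^*$ into a graph $\Gamma_1^*$ whose frame is isomorphic to that of $\Omega^*$.

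Each graph of this sequence has exactly one vertex labelled by $p$. Change this label back to $\infty$ throughout. By Lemma \ref{transport}, we obtain a sequence of moves from $\Gamma$ to a graph $\Gamma_1$. The isomorphism of frames matches the vertices labelled by $p$. So it is also an isomorphism between the frames of $\Gamma_1$ and $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Make both graphs primary. Compute $[\Gamma]$ by Proposition \ref{moves}, and compare the frame of each of its members with the frame of $\Omega$ by Proposition \ref{decide}. By Theorem \ref{T2}, the groups are isomorphic exactly when one of these comparisons succeeds.
\end{proof}

For Theorem \ref{T3} we need one more known fact (see \cite{Par2}). A finite irreducible Coxeter group $W_J$ is a direct product of directly indecomposable Coxeter groups, unless it has type $H_3$ or $E_7$. In these two cases $W_J=W_J^+\times\langle w_J\rangle$, where the subgroup $W_J^+$ of elements of even length is non-abelian and simple.

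\begin{proof}[Proof of Theorem \ref{T3}]
Call $J\subset S$ a {\it module} if each vertex outside $J$ which has a neighbour in $J$ is joined to all of $J$ by edges labelled by $2$. We first modify the data without changing the groups. Split each vertex with a finite group into pairwise adjacent vertices with directly indecomposable groups. Absorb into $S$ each $G_u$ which is isomorphic to a Coxeter group. Then replace each module $J$ of type $H_3$ or $E_7$ by a vertex of $U$ with group $W_J^+$ and an adjacent vertex of $S$.

If all the groups $G_u$ and $G'_{u'}$ are now abelian, then Theorem \ref{T1} applies. Otherwise we may assume that $Q=G_u$ is not abelian. We claim that, if $P\simeq P'$, then some isomorphism sends $Q$ onto some $G'_{u'}$.

Identify $P$ with $P'$, and let $H$ be a maximal finite subgroup containing $Q$. It fixes $o_u$, so $H=Q\times(H\cap L_u)$. By Lemma \ref{tree}(3), after a conjugation, $H$ is also a direct product of groups $G'_v$ and of finite irreducible Coxeter groups $W'_J$. Refine this product into indecomposable factors as above. The Krull--Remak--Schmidt theorem provides a factor $Q'$ such that the projections $Q\to Q'$ and $Q'\to Q$ are isomorphisms. Then
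$$
[Q,Q]=[Q,Q']=[Q',Q']\ne\{1\}\,.
$$
If $Q'=G'_{u'}$, then $Q$ and $Q'$ have the same normalizer by Lemma \ref{tree}(1), and Lemma \ref{exchange} proves the claim.

Since $Q$ is not a Coxeter group, the only other possibility is that $Q=Q'$ is the even subgroup of some $W'_J$ of type $H_3$ or $E_7$. Each $s\in J$ then normalizes $Q$ without centralizing it. So $\eps_u(s)\ne1$, and $o_u$ is the only vertex of $\TT_u$ fixed by $s$. Let $v\in V'\setminus J$ be adjacent to $s$. The group attached to $v$ centralizes $s$ or generates a finite group with it. Hence it fixes $o_u$ and normalizes $Q$. This forces $v$ to be joined to all of $J$ by edges labelled by $2$: use Proposition \ref{cox}(1) if $v\in S'$, and the amalgam at $v$ if $v\in U'$. So $J$ is a module, which we excluded. The claim is proved.

Given $u'\in U'$, consider the condition that the pairs $(P_{V\setminus\{u\}},L_u)$ and $(P'_{V'\setminus\{u'\}},L'_{u'})$ are isomorphic. It holds whenever an isomorphism sends $G_u$ onto $G'_{u'}$. Indeed, the first pair consists of the quotient of $P$ by the normal closure of $G_u$, and of the image of the normalizer of $G_u$. Conversely, this condition and $G_u\simeq G'_{u'}$ imply $P\simeq P'$, by the amalgams at $u$ and $u'$.

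Now replace $G_u$ and $G'_{u'}$ by $\Z/p\Z$, where the odd prime $p$ exceeds the orders of the finite subgroups of $P$ and $P'$. In each new group, the subgroups of order $p$ are the conjugates of the new vertex group. So the same argument shows that the new groups are isomorphic if and only if the pairs are. Thus $P\simeq P'$ if and only if the new groups are isomorphic for some $u'$ with $G'_{u'}\simeq G_u$. We conclude by induction on the number of non-abelian vertex groups.
\end{proof}

\noindent
{\bf Remark.} Here is the example announced in the introduction. Let $X=\{x_1,\dots,x_5\}$ consist of commuting involutions, and let $L=\langle X\rangle$. We describe finite Coxeter groups by their Dynkin diagrams, so a dash stands for the label $3$ and all other pairs commute:
$$
\begin{array}{ll}
H_1: & x_1-a_1-x_2-a_2-x_3\,,\quad x_4-a_3-x_5\,;\\
H_2: & x_1-b_1-x_4\,,\quad x_2-b_2-x_5\,,\quad x_3\,;\\
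H'_2: & x_1-b_1-x_2\,,\quad x_3-b_2-x_4\,,\quad x_5\,.
\end{array}
$$
Let $W=H_1*_LH_2$ and $W'=H_1*_LH'_2$. Let $\Gamma$ and $\Omega$ be the Dyer graphs of $W*_L(L\times\Z)$ and $W'*_L(L\times\Z)$. The normalizers of $L$ in the three finite groups act on $L$ as the permutation groups
$$
M_1=\Sym\{1,2,3\}\times\Sym\{4,5\}\,,\quad M_2=\langle(1\,4),(2\,5)\rangle\,,\quad M'_2=\langle(1\,2),(3\,4)\rangle\,.
$$
Let $\sigma$ be a permutation of $X$ which carries the diagram of $H_2$ to that of $H'_2$. Together with $M_1$, each of $M_2$ and $M'_2$ generates $\Sym(X)$. So we can reach in turn the states $(1,1;\sigma)$, $(1,\sigma;\sigma)$ and $(1,\sigma;1)$. Hence $\Omega$ is a slide of $\Gamma$, and $D(\Gamma)\simeq D(\Omega)$.

Suppose that $\varphi:W\to W'$ is an isomorphism. The maximal finite subgroups $\varphi(H_1)$ and $\varphi(H_2)$ are the stabilizers of two vertices in the tree of $W'$. By comparing orders, $\varphi(L)$ is the stabilizer of every edge between them. So a subdivision of the tree of $W$ maps equivariantly and locally injectively to the tree of $W'$. This map is onto, because its image is an invariant subtree. The tree of $W'$ has no vertex of valence two, so the two vertices are adjacent. It follows that $M_1\cap M_2$ and $M_1\cap M'_2$ have the same order. But these orders are $1$ and $2$. Thus the Coxeter parts of $\Gamma$ and $\Omega$ are not isomorphic, whereas a twist does not change the isomorphism type of the Coxeter part.

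\end{document}
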